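\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}

\title{On Hamilton Cycles in the Space of Realizations\\ of a Joint Degree Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The realizations of a joint degree matrix are known to be connected by restricted swap operations. We show that they can be traversed without repetition. For every joint degree matrix with at least three realizations, the graph of restricted swaps has a Hamilton cycle, and each of its edges lies on one. The same holds for any partition of the vertices into classes of equal degree. The proof is an induction that fixes the degree spectrum of a vertex instead of deleting the vertex.

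\medskip\noindent
\emph{Keywords:} joint degree matrix, restricted swap, Hamilton cycle, Gray code.
\end{abstract}

\section{Introduction}

Networks with the same degree sequence can differ greatly in how their high and low degree vertices attach to one another. The \emph{joint degree matrix} (JDM) captures this by counting the edges between each two degree classes. Stanton and Pinar \cite{SP} proposed to move among the realizations of a JDM by \emph{restricted swap operations} (RSOs), the swaps that preserve the matrix. Czabarka, Dutle, Erd\H{o}s and Mikl\'os \cite{CDEM} proved that RSOs connect all realizations; see also \cite{AGM}. The associated random walk was studied in \cite{EMT,AK}.

For degree sequences, connectivity has recently been strengthened to Hamiltonicity. Hlad\'ik and Fink \cite{HF} found a Hamilton path from any realization. Baggett and Yan \cite{BY} in the bipartite setting, and Baggett \cite{B} in general, showed that the swap graph is Hamilton-connected, or Hamilton-laceable if it is bipartite. These results cover the JDMs of regular graphs. In general, however, the realizations of a JDM form only an induced subgraph of the swap graph, and an induction that deletes a vertex loses control of the JDM \cite[Section 3]{CDEM}. To our knowledge, not even a Hamilton path was known for general JDMs.

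We prove that \emph{for every JDM with at least three realizations, every RSO lies on a Hamilton cycle of the space of realizations} (Theorem~\ref{main}). Thus there is always a cyclic Gray code, and its first step may be prescribed.

As in \cite{HF,BY}, we divide the space into fibers and pass through them in a suitable order. As in \cite{HF}, the induction carries a requirement that lets us enter the next fiber. Merging cycles across $4$-cycles is a classical device; see \cite{HH}. What is new is the choice of fibers, and the treatment of the obstructions that this choice creates.

Section~\ref{defs} gives definitions. Section~\ref{split} introduces the fibers, and Section~\ref{slices} studies the graph that they form. The main result is proved in Section~\ref{ham}, and Section~\ref{further} states what remains open.

\section{Definitions}\label{defs}

Graphs are simple and have a fixed labeled vertex set, which is partitioned into \emph{classes}. The \emph{block} $XY$ is the set of pairs of distinct vertices with one member in the class $X$ and the other in the class $Y$. It is \emph{at} $X$ and at $Y$, and it is \emph{inner} if $X=Y$. A \emph{swap} $ac,bd\Rightarrow bc,ad$ on four distinct vertices replaces the edges $ac,bd$ by the non-edges $bc,ad$. If $a,b$ lie in one class, it is an \emph{RSO on $\{a,b\}$ using $c$ and $d$}. The RSOs are exactly the swaps that preserve the number of edges in every block.

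\begin{definition}
Prescribe a common degree $d_X$ for the vertices of each class $X$, and a number $J_{XY}$ of edges for each block. The graphs with these data, joined when they differ by an RSO, form a \emph{space}. Spaces are assumed nonempty, and a space is \emph{trivial} if it has only one member.
\end{definition}

A JDM is the case in which different classes have different degrees. Complementing all graphs turns a space into an isomorphic space.

A block is \emph{free} if it is neither empty nor full of edges, and $k(X)$ is the number of free blocks at $X$. Let $p,q$ lie in one class. A third vertex \emph{separates} them if it is adjacent to exactly one of them. In a graph $G$ of the space, there is the same number $\delta_G(p,q)$ of separating vertices on each side, and an RSO on $\{p,q\}$ exchanges one from each side. We call $p,q$ \emph{twins} if $\delta_G(p,q)=0$. This is an equivalence relation.

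\begin{remark}
The class-preserving permutations act on a space, and they are transitive on each block. So if some block is free, every graph of the space has two classmates that are not twins. In particular, a space is trivial if and only if it has no free block.
\end{remark}

\begin{definition}
A \emph{pattern} consists of classes $A,B,C,D$ with $|A|=1$, $A\notin\{B,C,D\}$ and $C\ne D$. Spaces $S,S'$ with the same classes and degrees are \emph{linked} by the pattern if $S'$ has one edge fewer in each of $AC,BD$, one edge more in each of $BC,AD$, and otherwise the same counts as $S$.

A graph $G'\in S'$ obtained from $G\in S$ by a swap is an \emph{image} of $G$, and then $G$ is a \emph{port}. The swap necessarily is $ac,bd\Rightarrow bc,ad$ with $a\in A$, $b\in B$, $c\in C$, $d\in D$. We call these vertices a \emph{witness}. An edge $GH$ of $S$ is \emph{good for $S'$} if $S'$ has a \emph{parallel} edge $G'H'$, that is, one whose ends are images of $G$ and $H$.
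\end{definition}

The first part of the next lemma, with its proof, is from \cite[Section 5]{CDEM}.

\begin{lemma}\label{exist}
If the integer data satisfy $0\le J_{XY}\le|XY|$ and $J_{XX}+\sum_YJ_{XY}=|X|d_X$ for all $X,Y$, then some graph has these data. If moreover, for some pattern, $AC,BD$ are not empty and $BC,AD$ are not full, then some such graph has a witness.
\end{lemma}

\begin{proof}
Start with any graph that has the right counts and, for the second part, a witness. The latter is possible because the four blocks are distinct. If the degrees are wrong, some class $X$ contains $x,y$ with $d(x)<d_X<d(y)$. At least two other vertices $z$ are adjacent to $y$ and not to $x$. Replacing $yz$ by $xz$ keeps the counts and reduces the total error of the degrees.

This harms the witness only if $yz$ is its edge at $y$, or $xz$ is its non-edge at $x$. If both $x$ and $y$ belong to the witness, they are consecutive on the cycle $acbd$, so one of those two pairs is $xy$ itself. Hence at most one choice of $z$ is excluded.
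\end{proof}

Let $G'$ be an image of $G$, and let $p,q$ be classmates, at least one of them in the witness. Then exactly two other vertices change their adjacency to $\{p,q\}$, each in one pair. So $\delta(p,q)$ changes by at most one, and \emph{it drops only if both these vertices separate $p,q$ in $G$}.

\begin{lemma}\label{square}
Let $S,S'$ be linked, and let $G'$ be an image of $G$.
\begin{enumerate}
\item[(a)] An RSO $GH$ on $\{p,q\}$ has a parallel edge $G'H'$, unless it changes one of the four pairs of the witness swap and $\delta(p,q)$ drops.
\item[(b)] If $S$ and $S'$ are nontrivial, then some edge $GH$ has a parallel edge $G'H'$.
\item[(c)] If $S'$ is trivial, then $G'$ is an image of every graph of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Swaps that change disjoint sets of pairs commute. Otherwise let $g,h$ be the two vertices just described, where the RSO uses $g$ and some $z$. If $\delta(p,q)$ does not drop, then $h$ separates $p,q$ only in $G'$, and it does so on the side that $g$ had in $G$. Let $H'$ arise from $G'$ by the RSO on $\{p,q\}$ using $h$ and $z$. Exchanging $p$ and $q$ in the witness gives a witness that takes $H$ to $H'$.

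(b) If two classmates are twins in neither graph, apply (a) to the graph in which their $\delta$ is not larger. Otherwise take one pair that are twins only in $G'$, and one pair that are twins only in $G$. Let $\tau,\tau'$ be their transpositions. The pairs are disjoint, since otherwise their symmetric difference would be twins in neither graph. As $\delta$ changes by at most one, $\tau G$ is adjacent to $G$ and $\tau'G'$ is adjacent to $G'$. Applying $\tau\tau'$ to $G$ and $G'$ shows that $\tau'G'$ is an image of $\tau G$.

(c) Every graph of $S$ differs from $G'$ in exactly one pair of each of the four blocks. The degrees agree, so these pairs form an alternating $4$-cycle.
\end{proof}

\section{Splitting a class---the challenges}\label{split}

Let $X$ be a class of size $n\ge2$. A \emph{splitting} divides $X$ into two or more classes, at most one of which is not a singleton. The graphs of $S$ with given counts in the new blocks form a \emph{fiber}. A fiber is a space for the finer partition, and it is an induced subgraph of $S$. Two fibers are \emph{adjacent} if an edge of $S$ joins them. By Lemma~\ref{exist}, this happens exactly when they are linked by a pattern with $A,B\subset X$. All images between them are then neighbors in $S$.

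Usually we split off one vertex $w$ and write $X'=X\setminus\{w\}$. The fibers are then indexed by the \emph{degree spectrum} $t$ of $w$, where $t_Y$ counts the neighbors of $w$ in $Y$. The block $XY$ divides into $\{w\}Y$ and $X'Y$; for $Y=X$ these mean $\{w\}X'$ and $X'X'$. By Lemma~\ref{exist}, $t$ occurs exactly when $\sum_Y t_Y=d_X$ and each $t_Y$ lies in the interval allowed by the sizes of these two blocks. The length of that interval is the \emph{width}
\[
\min\{\,|\{w\}Y|,\ |X'Y|,\ J_{XY},\ |XY|-J_{XY}\,\}.
\]
It is positive exactly when $XY$ is free, and then the average of $t_Y$ over the vertices of $X$ lies strictly inside the interval. Drop the constant coordinates and shift the others. If $k=k(X)\ge1$, the graph $Q=Q(X)$ of fibers becomes a \emph{slice}
\[
\Bigl\{x\in\mathbb Z^k:\ 0\le x_i\le m_i,\ \sum_i x_i=r\Bigr\},\qquad m_i\ge1,\quad 0<r<\sum_i m_i .
\]
Two points are adjacent when they differ by $\one_i-\one_j$, where the $\one_i$ are the unit vectors. A coordinate is \emph{low} if it is $0$, and \emph{high} if it is $m_i$. The \emph{diamond} is the slice with $k=3$ in which two coordinates of width one take all four values. Its \emph{middles} are $01,10$ and its \emph{corners} are $00,11$.

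It is not always possible to visit each fiber just once. Take three classes of size two, all degrees $2$, and two edges between each two classes. There are $20$ graphs. For every $w$, the slice is a path whose fibers have sizes $2,16,2$, so a Hamilton cycle must enter the central fiber twice. There is also little room. In eight of the graphs each free block is a matching, and deleting these eight leaves six components.

We therefore merge cycles along parallel edges. Each fiber must then contain one edge handed over by its predecessor, and a second edge that is good for its successor. This will be our induction hypothesis.

\section{Hamilton cycles among the degree spectra}\label{slices}

Slices are the graphs of bounded compositions. Their Hamilton paths are classical \cite{RS}, and their Hamilton cycles are studied in \cite{BC}. We prove the facts that we need and claim no novelty for them.

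A \emph{layer} is a level set of one coordinate; for $k=3$ we call it a \emph{row}. An edge is a \emph{cut} if $k=3$ and its ends form a whole row that is neither the first nor the last in its direction. Deleting the ends of a cut disconnects $Q$, so no Hamilton cycle contains a cut.

\begin{lemma}\label{slice}
A slice with $k\ge3$ has a Hamilton cycle, and any edge $e$ that is not a cut lies on one.
\end{lemma}

\begin{proof}
Layers are slices, except that the first and the last may be single points. Such a point is adjacent to the whole next layer. Consider an edge $\{b+\one_i,b+\one_j\}$ within a layer. Moving one unit from a coordinate that is positive in $b$ to the layering coordinate gives a parallel edge in the next layer. This is possible unless that layer is a point. The symmetry $x\mapsto m-x$ handles the preceding layer. Two disjoint cycles that contain parallel edges can be merged.

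Let $k=3$, and take the rows in the direction of $e$. They are paths, and corresponding ends of consecutive rows are adjacent. So two consecutive rows are spanned by a cycle that contains all edges of both. The boundary cycle of three consecutive rows misses only the interior points of the central row. These can be inserted into distinct edges of either outer row, which leaves the other outer row intact.

Divide the rows into bands of two, with one band of three at an end if their number is odd. If there are at least five rows, choose this end so that $e$ avoids its two outermost rows, and insert into the outermost row. Merge consecutive bands along parallel edges. We can avoid $e$ here, because a row that contains $e$ and is used for merging has another edge.

If there are exactly three rows and $e$ lies in an outer one, insert into the other. If $e=xy$ lies in the central row and $x,y$ are both interior, insert them together into one edge. If $x$ is an end of the central row, then $y$ is interior, and one of the two boundary neighbors of $x$ is adjacent to $y$. Insert $y$ between that neighbor and $x$. Without a prescribed edge, the same construction gives a Hamilton cycle.

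Let $k\ge4$. Suppose first that $e$ lies in a layer in which it is not a cut. Start with a Hamilton cycle of that layer through $e$, and add layers in both directions by induction. Each time we need an unused edge of the current cycle with a parallel edge that is not a cut; a layer that is a point is simply inserted. This is immediate for $k\ge5$.

For $k=4$, consider an edge $\{b+\one_i,b+\one_j\}$ of the cycle, and let $l$ be the third coordinate of its layer. If $0<b_l<m_l$, then its row has at least three points, and lowering $b_l$ works. Otherwise lowering $b_i$ or $b_j$ works, and so does lowering $b_l$ when $b_l=1$. So the edge can fail only if $b_i=b_j=0$ and $b_l=m_l\ge2$. Such edges are pairwise disjoint. By symmetry so are the edges that fail in the other direction, and those have $b_l=0$. Hence, of two consecutive unused edges, one can serve each direction.

Finally, let $k=4$ and let $e=\{b+\one_1,b+\one_2\}$ be a cut in both layers that contain it. Then $0<b_3<m_3$ and $0<b_4<m_4$. At the ends of $e$, the edges in direction $\one_3-\one_4$ are parallel, and they are not cuts in their layers of the first coordinate. Merge Hamilton cycles of these two layers along them, which puts $e$ on the cycle. Then continue as before.
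\end{proof}

We use the theorem of Naddef and Pulleyblank \cite{NP}: \emph{the graph of a $0/1$-polytope is either a hypercube or Hamilton-connected}, meaning that any two distinct vertices are the ends of a Hamilton path.

\begin{lemma}\label{narrow}
Let $Q$ be a slice with at most one width larger than $1$. Let $Q^*$ be $Q$, or $Q$ minus a point $s_0$ all of whose coordinates are low or high. Then $Q^*$ is Hamilton-connected, unless $Q^*=Q$ is the diamond. In the diamond only the pair of middles fails.
\end{lemma}

\begin{proof}
Let $I$ be the set of high coordinates of $s_0$. Removing $s_0$ adds the constraint $\sum_{i\in I}x_i\le\sum_{i\in I}m_i-1$. All constraints concern sums over a laminar family. So the polytope they define is integral, and its edges have directions $\one_i-\one_j$. After dropping a widest coordinate, it is a $0/1$-polytope whose graph is a spanning subgraph of $Q^*$.

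If every point of $Q^*$ is adjacent to $s_0$, then $I$ or its complement is a singleton, and $Q^*$ is complete. Otherwise the polytope has dimension $k-1$. Its graph is then a hypercube only if $Q^*$ projects onto all of $\{0,1\}^{k-1}$. In that case $Q^*=Q$ is a cube with extra edges that exchange a $0$ and a $1$.

The cases $k\le3$ are checked directly. For $k\ge4$, halve the cube so as to separate the two given points. Cross between the halves at a position different from the projections of both points, and use induction in each half. If $k=4$, choose this position to be a corner whenever possible. If that is impossible, both projections are corners, and a middle works.
\end{proof}

\section{The space of all realizations is Hamiltonian under RSOs}\label{ham}

Let $e$ be an edge of a nontrivial space $S$, and let $S'$ be a nontrivial space linked to $S$. We also allow $S'=S$, in which case each graph is its own image and every edge is good. Call $(S,e,S')$ \emph{solvable} if $S$ has a Hamilton cycle that contains $e$ and a second edge that is good for $S'$. If $S$ has two members, two copies of its edge count as such a cycle.

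We show that every triple is solvable, by downward induction on the number of classes. If all classes are singletons, there is no nontrivial space. From now on we fix $(S,e,S')$ and assume the assertion for all finer partitions.

For a splitting, a \emph{chain} is a sequence $F_1,\dots,F_r$ of distinct fibers such that
\begin{itemize}
\item consecutive fibers are adjacent, and $F_r$ contains a port;
\item $e$ lies in $F_1$ or joins two consecutive fibers.
\end{itemize}
A \emph{route} is a chain that contains all fibers.

\begin{lemma}\label{chain}
Suppose that the fibers of a chain are nontrivial, and that $F_r$ is linked to a nontrivial fiber of $S'$. Then their union has a Hamilton cycle through $e$ and a second edge $f$ that is good for $S'$. The cycle joins each two consecutive fibers directly. It has an edge other than $e,f$ in each fiber with at least three members.
\end{lemma}

\begin{proof}
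If $e$ lies in $F_1$, take a Hamilton cycle of $F_1$ through $e$ with a second edge good for $F_2$. Take a Hamilton cycle of $F_2$ through the parallel edge with a second edge good for $F_3$, and merge the two cycles. Continue in this way, and in $F_r$ ask for an edge good for the fiber of $S'$. If $e$ joins $F_i$ to $F_{i+1}$, then Lemma~\ref{square}(b) gives parallel edges at its ends. Start from these and proceed in both directions. In each fiber only two edges are singled out.
\end{proof}

When a cycle has an edge that is good for a further adjacent nontrivial fiber, we can \emph{attach} that fiber at this edge in the same way.

\begin{lemma}\label{reduce}
If some class $X$ has $|X|\ge2$ and $k(X)\le1$, then the triple is solvable.
\end{lemma}

\begin{proof}
Split off a vertex of $X$. Then $S$ is its own only fiber. If it is linked to a nontrivial fiber of $S'$, use induction. Otherwise take an edge $G'H'$ of $S'$ given by Lemma~\ref{square}(b). Its ends form trivial fibers, so by Lemma~\ref{square}(c) both are images of every graph of $S$. Thus every edge of $S$ is good, and induction applied to $(S,e,S)$ suffices.
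\end{proof}

Assume henceforth that every non-singleton class has at least two free blocks. For such a class $X$, of size $n$, let $T\subseteq Q(X)$ consist of the fibers that contain a port. It is nonempty and does not depend on $w$.

Call $X$ \emph{marked} if $Q$ is the diamond, $T$ is the pair of middles, and each of the two blocks of width one has a single edge or a single non-edge. We call these two pairs the \emph{markers}. For $n\ge3$ we also require that one marker is an edge and the other a non-edge, and that every port has both markers at the same vertex of $X$.

\begin{lemma}\label{route}
\begin{enumerate}
\item[(a)] If $k(X)=2$, then $T=Q$.
\item[(b)] If $k(X)=3$ and two points outside $T$ have a common neighbor, then $X$ is marked.
\item[(c)] If $k(X)\ge3$ and $X$ is not marked, then there is a route for some choice of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{exist}, $t\in T$ exactly when the witness vertices in $X$ can be assigned to $\{w\}$ and $X'$ so that each of the four resulting blocks has the edge or non-edge required. If $X$ is not in the pattern, or $S'=S$, then $T=Q$.

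Suppose $X$ holds one witness vertex, which needs a neighbor in $Y$ and a non-neighbor in $Z$. It can be $w$ unless $t_Y=0$ or $t_Z=|Z|$. It can lie in $X'$ unless $t_Y=J_{XY}$ or $X'Z$ is full. So $t\notin T$ only if
\begin{equation}\label{one}
t_Y=0\text{ and }X'Z\text{ is full},\qquad\text{or}\qquad t_Y=J_{XY}\text{ and }t_Z=|Z|.
\end{equation}

Suppose $X$ holds two witness vertices. After complementing we may assume $X=B=C$. Put $\alpha=J_{XA}$ and $\beta=J_{XD}$. Taking $w\in\{b,c\}$ or $b,c\in X'$, respectively, shows that $t\in T$ if
\begin{align}
&t_X\le n-2\ \text{ and }\ 0<t_A+t_D<\alpha+\beta,\qquad\text{or}\label{two}\\
&t_A<\alpha,\quad t_D<\beta,\ \text{ and }X'X'\text{ is not full}.\label{three}
\end{align}
The last condition in \eqref{three} is automatic when $t_X=n-1$. Call the situation \emph{special} if $X=B=C$ and $XA,XD,XX$ are all free; then $n\ge3$. In every other situation, \eqref{one}--\eqref{three} give:
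\begin{quote}
$(*)$ There are two coordinates of $Q$ such that, at every point outside $T$, both are low or both are high.
\end{quote}
Indeed, these are $Y,Z$ in case \eqref{one}. They are $A,D$ if $XX$ is not free. They are $X,D$ if $XA$ is not free, and symmetrically for $XD$. If one of the two named blocks is not free, then $T=Q$. Part (a) follows.

(b) Under $(*)$ there are at most two points outside $T$, and their distance is the sum of the two widths. So both widths are $1$, and $Q$ is the diamond. In case \eqref{one}, $XY$ has one edge and $XZ$ has one non-edge. Otherwise $\alpha=\beta=1$ and $XX$ is empty, and \eqref{three} forces $n=2$. In both cases $X$ is marked.

In the special situation no point has all three coordinates low. So at a point outside $T$, two of the deficits $\alpha-t_A$, $\beta-t_D$, $n-1-t_X$ vanish. Averaging over $X$ shows that their sum is the constant
\[
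\Delta=\frac{(n-1)(\alpha+\beta)+2\gamma}{n}\ge2,
\]
where $\gamma\ge1$ counts the non-edges of $XX$. If $\Delta=2$, then $\alpha=\beta=\gamma=1$, each deficit is at most $1$, and $T=Q$. Otherwise distinct points outside $T$ have distance $\Delta\ge3$.

(c) If $e$ joins two fibers and the corresponding edge of $Q$ is not a cut, open a Hamilton cycle through that edge at a point of $T$. It remains to treat cuts, and the case in which $e$ lies in a fiber $s$.

Let $k=3$. If $n\ge3$, choose $w$ outside a pair on which $e$ acts, so that $e$ lies in a fiber. By (b), one of the two neighbors of $s$ on a Hamilton cycle is in $T$, and this gives a route.

A cut $xy$ now arises only for $n=2$, where $(*)$ holds. It divides $Q$ into two slices that share $xy$. They have Hamilton cycles $C_1,C_2$ through $xy$. The paths $C_1-y$ and $C_2-x$, joined by $xy$, form a Hamilton path of $Q$, and so do $C_1-x$ and $C_2-y$. Suppose that all their ends avoid $T$. Then each side contains exactly one of the two points outside $T$, and both points are adjacent to $x$. This contradicts (b).

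Let $k\ge4$. By Lemma~\ref{slice} it suffices to find a neighbor of $s$ in $T$. Consider the two coordinates in $(*)$. If both are low, raise the first. If both are high, lower the second. Otherwise move a unit between them. The result is in $T$.

In the special situation use the coordinates $A,D$ in the same way, after choosing $w$ so that $s_X\le n-2$ and $s_A<\alpha$ in one end of $e$. This choice exists, because at least two vertices meet an inner non-edge and at most one meets all edges of $XA$. The resulting neighbor satisfies \eqref{two} or \eqref{three}.
\end{proof}

For a marked class, write $M_1,M_2$ for the middle fibers and $K^+,K^-$ for the corner fibers. The number of neighbors of $w$ in the third free block is $h$ in the middles and $h\pm1$ in $K^\pm$. If $e$ meets a corner fiber, an alternating order of corners and middles is a route.

\begin{lemma}\label{innermark}
Let $X$ be marked, with third free block $XX$. Suppose that the four fibers are nontrivial, and that both middles are linked to nontrivial fibers of $S'$. Then the triple is solvable.
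\end{lemma}

\begin{proof}
The width of $XX$ is at least two, so $n\ge4$. Choose $w$ outside a pair on which $e$ acts. We may assume that $e$ lies in a middle fiber. Let $M_1$ be the one in which $w$ meets both markers. In its graphs $X$ induces an $h$-regular graph with $1\le h\le n-2$. In particular $|M_1|\ge3$.

We claim that every edge of $M_1$ is good for $K^-$. Let it be an RSO on $\{p,q\}$, and let $wz$ be the marker that is a non-edge. For any neighbor $y\in X$ of $w$ and any non-neighbor $u\in X$ of $y$, the swap $wy,uz\Rightarrow uy,wz$ gives an image in $K^-$. Such a $u$ exists for each $y$.

All of $X'$ is adjacent to the whole class of $z$. Hence $\delta(p,q)$ does not drop if $\{p,q\}$ contains $u$ or $z$. Choose $y\notin\{p,q\}$ if possible. Otherwise either $w$ is adjacent to both $p$ and $q$, and so does not separate them, or $h=1$ and we can take $\{y,u\}=\{p,q\}$. In each case Lemma~\ref{square}(a) proves the claim.

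Apply Lemma~\ref{chain} to $M_1,K^+,M_2$ or to its reverse. Then attach $K^-$ at a spare edge of $M_1$.
\end{proof}

Call $X$ \emph{safe} if, for every splitting of $X$, all fibers of $S$ and of $S'$ are nontrivial. For a safe class every route proves solvability.

\begin{lemma}\label{mark}
If some safe class $X$ has $k(X)\ge3$, then the triple is solvable.
\end{lemma}

\begin{proof}
By Lemmas~\ref{route} and \ref{innermark}, we may assume that $X$ is marked and that its third free block is $XU$ with $U\ne X$.

Let $n\ge3$, and split $X$ into singletons. A fiber is determined by the positions $(i,j)$ of the two markers in $X$. All $n^2$ positions occur by Lemma~\ref{exist}, since the $U$-degrees needed are $h-1,h,h+1$. Fibers that share $i$ or $j$ are adjacent, and each diagonal fiber contains a port. The rook's graph formed in this way is the graph of a product of two simplices, so it is Hamilton-connected by \cite{NP}. If $e$ lies in a fiber, take a Hamilton path from there to another fiber on the diagonal. If $e$ joins two fibers, close a Hamilton path between them with $e$, and reopen it at a diagonal fiber. Either way we have a route.

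Let $X=\{w,u\}$. We may assume that $e$ avoids the corners. Moving each marker to the other vertex of $X$ is an RSO, and it defines an isomorphism $G\mapsto\bar G$ from $M_1$ to $M_2$. Call a vertex of $U$ \emph{active} if it separates $w$ and $u$. A graph $G\in M_1$ has equally many active vertices on the two sides. Each of them, together with one marker, gives one image of $G$, which lies in $K^+$ or $K^-$ according to the side. These are all the images of $G$ in the corners, and each is also an image of $\bar G$.

Let $G$ have active vertices, and consider an RSO $GH$ of $M_1$ on $\{p,q\}$.
\begin{enumerate}
\item[(i)] If $p,q$ are the only active vertices and the RSO uses $w$ or $u$, then it is good for neither corner. Indeed, either $H$ has no active vertex, or $G$ and $H$ have the same single image in each corner.
\item[(ii)] Otherwise it is good for both corners, by Lemma~\ref{square}(a). Indeed, $\delta(p,q)$ drops only if $w$ and $u$ both separate $p,q$. This cannot happen at a marker, so $p,q$ must be active on opposite sides. Then either we can use a different active vertex for the witness, or the RSO uses neither $w$ nor $u$.
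\end{enumerate}

Suppose that $e$ lies in $M_1$; the case of $M_2$ is symmetric. Take a Hamilton cycle of $M_1$ through $e$ with a second edge $GH$ good for $K^+$. It has parallel edges $G^+H^+$ and $G^-H^-$ in both corners. Take Hamilton cycles of $K^+,K^-,M_2$ through $G^+H^+$, $G^-H^-$, $\bar G\bar H$, the last with a second edge good for $S'$. Delete the four parallel edges, and add $HH^+$, $G^+\bar G$, $\bar HH^-$ and $G^-G$. This is the required cycle.

Finally let $e=G\bar G$. We first find an edge $f$ of $M_1$ that is good for the corners and avoids $G$. If there were none, every good edge would contain the whole orbit of $G$. This orbit has at least two members, so there would be just one good edge. Take a graph $G_0\in M_1$ with active vertices, and exchange two on opposite sides to get $G_1$. By Lemma~\ref{square}(b), every graph with active vertices lies on a good edge, so the good edge is $G_0G_1$. By (i), $G_0$ has further active vertices. Another exchange then gives a third such graph, a contradiction.

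Take a Hamilton cycle of $M_1$ through $f$ with a second edge $g$ good for $S'$, and take its copy in $M_2$. Choose a cycle edge $GH\ne g$. Replace $GH$ and $\bar G\bar H$ by $e$ and $H\bar H$. Attach $K^+$ at $f$, and attach $K^-$ at the copy of $f$.
\end{proof}

Call $X$ \emph{long} if $k(X)=2$ and the path $Q(X)$ has at least three points. Both its free blocks then have width at least two, so no block from $X$ to a singleton is free. A long class of size two is a \emph{bead}.

\begin{lemma}\label{long}
Let $X$ be safe with $k(X)=2$. Then the triple is solvable, unless $X$ is a bead and $e$ lies in a fiber that is not an end of $Q$.
\end{lemma}

\begin{proof}
We have $T=Q$. If, for some $w$, the edge $e$ joins two fibers or lies in an end fiber, then $Q$ is a route. So assume that $X$ is long, $n\ge3$, and $e$ changes no spectrum in $X$.

Every fiber of every splitting of $X$ contains a port. By Lemma~\ref{exist}, it suffices to find the required pairs at $X$ in an arbitrary graph of $S$. Those in $XA$ are automatic. If $X\ne B$, at most one other pair is required, and it exists. If $X=B$, we need a vertex with a neighbor in $D$ and a non-neighbor in $C$. When both blocks are free, a vertex with the most neighbors in $D$ has the fewest in $C$, and it works. Otherwise one of the two requirements is automatic.

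If $XX$ is not free, split $X$ into singletons. The degrees of these vertices in one free block index the fibers, and they form a slice with $n\ge3$ coordinates. Lemma~\ref{slice} gives a route.

Otherwise the free blocks are $XX$ and $XY$, and $n\ge4$. Split off two vertices $v,w$ outside a pair on which $e$ acts, leaving $X''$. Let $\varepsilon\in\{0,1\}$ record whether $vw$ is an edge. Let $p,q,r$ count the edges in $\{v\}X''$, $\{w\}X''$ and $X''X''$. These four numbers index the fibers, and their sum is $J_{XX}$.

Fix $\varepsilon$. By Lemma~\ref{exist}, each of $p,q,r$ is restricted to an interval, and there are no other conditions. The intervals for $p$ and $q$ have positive length, because $Q$ has at least three points. As for $r$, the degrees in $X''$ show that the blocks $X''X''$ and $X''Y$ together contain exactly
\[
\varepsilon+\frac{(n-4)J_{XX}+(n-2)J_{XY}}{n}>0
\]
edges. By complementation they also contain a non-edge. So the interval for $r$ has positive length too. Hence the fibers with a given $\varepsilon$ form a single point or a slice with three coordinates.

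By complementation we may assume that $e$ has $\varepsilon=0$. A fiber with $\varepsilon=0$ and $p+q>0$ is adjacent to one with $\varepsilon=1$: if $uv$ is an edge with $u\in X''$, apply an RSO on $\{u,w\}$ using $v$. Such fibers exist, since $XX$ is free, and only one fiber with $\varepsilon=0$ can have $p=q=0$. By Lemma~\ref{slice} we can therefore start at $e$, traverse the fibers with $\varepsilon=0$, cross over, and traverse the others. This is a route.
\end{proof}

\begin{lemma}\label{beads}
Suppose that all non-singleton classes are beads, and that for each of them $e$ lies in a fiber that is not an end of $Q$. Then the triple is solvable.
\end{lemma}

\begin{proof}
Each free block joins two beads and has two edges. These blocks arrange the beads into cycles of length at least three. A free block is either a matching, or it is \emph{owned} by one of its beads, meaning that both edges meet the same vertex of that bead. A bead owns neither of its blocks, or it owns both, at different vertices, in one of two ways.

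Thus $S$ is partitioned into cubes $C_I$. Here $I$ is a set of pairwise nonadjacent owning beads, each with a sign, and the directions of $C_I$ are the unowned blocks. By assumption $e$ is an edge of $C_\emptyset$. Order the beads, and let the parent of $C_I$ be obtained by removing the last bead $X$ of $I$. Each graph in the parent is adjacent to the graph of $C_I$ that agrees with it away from $X$. So every edge of the parent whose direction is not at $X$ is parallel to an edge of $C_I$.

We build the cycle from the root outwards. Each cube of positive dimension $m$ receives one prescribed edge, which is $e$ or comes from its parent. If $m=1$, it has no children. If $m=2$, it has at most two children. They are points adjacent to the whole square, and we insert them into two other edges.

Let $m\ge3$. A reflected Gray code can be placed so that it contains the prescribed edge and uses the direction of that edge $2^{m-1}$ times. It then has two further edges in every direction. Each bead with both blocks unowned gives at most two children, so it suffices to assign these beads to distinct directions that are not at them. Hall's condition holds: one bead has $m-2$ choices, two beads have at least $m-1$, three or more have all $m$, and there are at most $m$ such beads. This gives a Hamilton cycle through $e$.

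It remains to find a good edge when $S'\ne S$. No block at a singleton is free, so as in Lemma~\ref{long} every graph is a port. The vertex $a$ separates no classmates. Hence $\delta$ does not drop on any bead other than $B$, and all RSOs on those beads are good. Some free block is not at $B$, and the cycle changes it at least twice.
\end{proof}

\begin{lemma}\label{single}
If $X$ is the only non-singleton class, then the triple is solvable.
\end{lemma}

\begin{proof}
By Lemma~\ref{square}(b) there is a good edge $f$.

Let $n=2$. Then $S=Q$ is the Johnson graph of the $m$-subsets of a $2m$-set. The case $m=1$ is clear. For $m\ge2$, transposing $X$ moves $f$, so we may assume $f\ne e$. Halve $Q$ by a coordinate that $f$ changes, chosen so that $e$ either lies in one half or is disjoint from $f$. Both halves are Hamilton-connected by Lemma~\ref{narrow}.

If $e$ joins the halves, two Hamilton paths finish the proof. Otherwise write $f=xy$ with $x$ in the half of $e$. A Hamilton cycle of that half through $e$ has an edge $xx'\ne e$. The point $x'$ has $m\ge2$ neighbors in the other half, so it has one neighbor $y'\ne y$. Replace $xx'$ by $f$, a Hamilton path from $y$ to $y'$, and $y'x'$.

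Let $n\ge3$. All widths are $1$, except possibly that of $XX$. Call $z\in X$ \emph{lonely} in a graph if the other vertices of $X$ are all twins. Equivalently, splitting off $z$ puts the graph into a trivial fiber. A graph of $S$ or $S'$ has at most one lonely vertex. If $w$ is lonely, every free block from $X$ to a singleton has its only edge or its only non-edge at $w$. A free inner block is then a star at $w$ or the complement of one. So $Q$ has at most one trivial fiber $s_0$, and all its coordinates are low or high. Let $Q^*$ be the set of nontrivial fibers. Let $T^*\subseteq Q^*$ consist of those linked to a nontrivial fiber of $S'$.

Suppose that both ends of $f$ have lonely vertices, say $z$ and $z'$. The two graphs then differ by transposing $z,z'$, so $\delta(z,z')=1$. Each free block contributes a separating vertex, so $k(X)=2$ and $|Q|=2$. By Lemma~\ref{square}(c), $S$ consists of the graph in $s_0$ and its $n-1$ neighbors. So $S$ is complete, all its edges are good by symmetry, and we are done.

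Otherwise some port $G$ has no lonely vertex. Let $G'$ be an image. If a vertex is not lonely in $G'$, its spectrum in $G$ belongs to $T^*$. We claim that these spectra are not all equal. If $G'$ has no lonely vertex, this holds because $X$ has a free block to a singleton. If $z$ is lonely in $G'$, the witness must meet $X\setminus\{z\}$. The swap changes the spectra of the witness vertices in $X$ by distinct nonzero vectors, and the claim follows again. Thus $|T^*|\ge2$.

Choose $w$ outside a pair on which $e$ acts, and let $s\in Q^*$ contain $e$. Choose $t\in T^*\setminus\{s\}$. Suppose first that $Q^*$ is not the diamond. Lemma~\ref{narrow} gives a Hamilton path of $Q^*$ from $s$ to $t$, and we apply Lemma~\ref{chain} to it. It remains to insert the graph in $s_0$, if there is one. By Lemma~\ref{square}(c), it is adjacent to all members of the neighboring fibers.

If $n\ge4$, a neighboring fiber has a block with at least three pairs and a single edge or non-edge. So it has at least three members, and it offers a spare edge.

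If $n=3$, all widths are $1$. Equality of degrees shows that $s_0$ has the same number $m$ of low and high coordinates, and $m\ge2$ because $|Q^*|\ge2$. It suffices to choose the path so that it has an edge between two neighbors of $s_0$. For $m=2$ this is automatic, as $Q^*$ has five points and only one is not such a neighbor. For $m\ge3$, halve $Q^*$ by a coordinate in which $s$ and $t$ differ. There are $m$ disjoint edges between the halves among the neighbors of $s_0$, and one of them avoids $s$ and $t$. Apply Lemma~\ref{narrow} in each half.

Finally let $Q^*=Q$ be the diamond, so that $XX$ is free and $n\ge4$. We can choose $t$ so that the path exists, unless $T^*$ is the pair of middles. In that case we claim that no image has a lonely vertex.

Suppose that $z$ is lonely in an image $G'$ of $G$. In $G$, all vertices of $X\setminus\{z\}$ have the inner degree $h$ of the middles, and the inner degree of $z$ differs from $h$ by at most one. A swap that changes $XX$ changes the inner degrees of exactly two vertices. This is impossible, since the vertices of $X\setminus\{z\}$, at least three in number, have equal inner degrees in $G'$ too. So $X$ induces the same graph in $G$ and $G'$, namely a star at $z$ or its complement. Its degrees differ by $n-2\ge2$, a contradiction.

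Hence $T=T^*$. By Lemma~\ref{route}(b), $X$ is marked, and Lemma~\ref{innermark} applies.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
In every space with at least three members, each edge lies on a Hamilton cycle. In particular, if a JDM has at least three realizations, they can be arranged in a cyclic list, without repetition, in which consecutive realizations differ by one RSO. Any one RSO may be prescribed as a step of the list.
\end{theorem}

\begin{proof}
We complete the induction. By Lemmas~\ref{reduce} and \ref{single}, we may assume that there are at least two non-singleton classes, each with at least two free blocks. For each such class $X$, the space $S$ then has a free block that is not at $X$, so all its fibers are nontrivial.

Thus $X$ is safe if $S'$ has a free block that is not at $X$. It is also safe if $S'$ has a single free block $XY$ with $Y\ne X$, since $S'$ is then its own only fiber.

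Suppose that a non-singleton class $Y$ is not safe. Then all free blocks of $S'$ are at $Y$, and every other non-singleton class $X$ is safe. Such an $X$ has a free block that is not at $Y$. This block is not free in $S'$, so it has width one. Hence $X$ is not a bead, and Lemma~\ref{mark} or Lemma~\ref{long} applies.

If all non-singleton classes are safe, then one of Lemmas~\ref{mark}, \ref{long} and \ref{beads} applies. So every triple is solvable. Taking $S'=S$ proves the theorem.
\end{proof}

\begin{corollary}
Every realization of a JDM is the start of a Hamilton path. Deleting any $j\ge1$ realizations leaves at most $j$ components. In particular, the space stays connected when any one realization is forbidden.
\end{corollary}

Equal degrees within the classes cannot be dispensed with. In the example of Section~\ref{split}, prescribe degrees $3$ and $1$ in each class instead. Each class must then own exactly one block. There are two such graphs, and no swap joins them.

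\section{Further Directions}\label{further}

For degree sequences, \cite{B} gives a Hamilton path between any two realizations, apart from the parity obstruction in bipartite swap graphs. Theorem~\ref{main} gives such a path for a JDM when the two realizations are adjacent. We have not proved it for arbitrary pairs. Our merging of cycles never depends on parity, whereas prescribed distant ends would require control of bipartite fibers inside a non-bipartite space. We expect the stronger statement to be true.

The proof is constructive, but we have not bounded the time needed to find each step. It would be useful to generate the cycle with polynomial delay and polynomial memory.

\end{document}
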